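# The purification time of critical all-to-all monitored Clifford circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a prime, and take $N$ qudits of dimension $q$ in the maximally mixed state. Every pair receives uniformly random Clifford gates at rate $1/(N-1)$, and every qudit is measured at rate $\gamma$. Let $\tau$ be the time at which the state becomes pure, and let $\gamma_c=(q-1)(2q-1)/(q^2+1)$. We show that, when $\gamma=\gamma_c+O(N^{-2/5})$, the time $\tau$ is of order $N^{1/5}$, and for large $A$,
$$\mathbb P(\tau>AN^{1/5})=e^{-\Theta(A)}.$$
The expected entropy at times $1\le t\le N^{1/5}$ is of order $N/t^5$. We also find the asymptotics of $\tau$ above this window. This establishes the dynamic exponent $z=1/5$, which was predicted by Nahum, Roy, Skinner and Ruhman for the minimal cut model and observed numerically in Clifford circuits. Our results cover the minimal cut model too.

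**Keywords:** Monitored circuit, purification, critical window, percolation, exploration process

## 1 Introduction

Let $q$ be a fixed prime, and consider $N$ qudits of dimension $q$, initially maximally mixed. Each unordered pair receives gates at rate $1/(N-1)$, chosen independently and uniformly from the two-qudit Clifford group. Each qudit is measured in the computational basis at rate $\gamma$. Let $S(t)$ be the entropy of the state at time $t$, given the measurement outcomes, in units of $\log q$. It is a non-increasing integer-valued process, and the *purification time* is
$$\tau=\inf\{t:S(t)=0\}.$$

We also allow $q=\infty$, by which we mean the *minimal cut model*. There each measurement breaks a wire of the circuit, and $S(t)$ is the least number of further wires that must be cut to separate time $0$ from time $t$.

Monitored circuits exhibit a phase transition as the measurement rate varies, discovered by Li, Chen and Fisher [10] and by Skinner, Ruhman and Nahum [17]. Gullans and Huse [7] recast it as a transition between logarithmic and exponential purification times, and observed it numerically in all-to-all Clifford circuits.

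Nahum, Roy, Skinner and Ruhman [14] analysed the all-to-all minimal cut model near criticality. Using field theory and simulations, they predicted a scaling form
$$S(t)\approx H\big(tN^{-1/5},\,(\gamma-\gamma_c)N^{2/5}\big).$$
This corresponds to a dynamic exponent $z=1/5$ and a correlation exponent $\nu=1/2$.

For finite $q$ the transition occurs while the circuit is still well connected, so their analysis does not apply. Nevertheless, the simulations accompanying the trapped-ion experiment of Noel et al. [15] gave $z\approx1/5$ and $\nu\approx1/2$ for an all-to-all Clifford circuit on qubits. Aziz, Pan, Gullans and Pixley [2] found $z=0.22(2)$ and $\nu=0.45(5)$ in a related model. To our knowledge these exponents have not been proved for any $q$, including $q=\infty$.

Set
$$\gamma_c=\frac{(q-1)(2q-1)}{q^2+1},\qquad \rho=\frac{q(q-1)}{q^2+1},\qquad \varepsilon=\gamma-\gamma_c,$$
taking limits when $q=\infty$. Thus $\gamma_c=3/5$ for qubits. In the parametrisation $r=2\gamma/(1+2\gamma)$ of [14], the critical point is $6/11$ for qubits and $4/5$ for the minimal cut model. Our main result describes the critical window.

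**Theorem 1.1.** *Fix $q$ and $\lambda>0$. There are constants $c,C>0$ such that the following hold whenever $N$ is sufficiently large and $|\varepsilon|\le\lambda N^{-2/5}$.*

*(a) For all $A\ge1$,*
$$e^{-CA}\le\mathbb P(\tau>AN^{1/5})\le Ce^{-cA}.$$

*(b) For $1\le A\le N^{1/5}$,*
$$\mathbb P(\tau\le N^{1/5}/A)\le CA^{-5/3}.$$

*(c) For all $t\ge1$,*
$$\frac{cN}{t^5}e^{-Ct/N^{1/5}}\le\mathbb E S(t)\le\frac{CN}{t^5}e^{-ct/N^{1/5}}.$$

Our second result covers all bounded measurement rates above the window.

**Theorem 1.2.** *Fix $q$. Suppose that $\varepsilon=\varepsilon(N)>0$ is bounded and that $N\varepsilon^{5/2}\to\infty$. Let $\kappa=\sqrt{\varepsilon(2\rho+\varepsilon)}$. Then*
$$\kappa\tau-\log(N\varepsilon^{5/2})$$
*is bounded in probability as $N\to\infty$.*

In particular $\tau$ is logarithmic for every fixed $\gamma>\gamma_c$, and the correlation time $1/\kappa$ diverges like $\varepsilon^{-1/2}$. Moreover $\tau/N^{1/5}\to0$ in probability as soon as $\varepsilon\gg N^{-2/5}$, so the window in Theorem 1.1 cannot be widened.

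Both proofs rest on an exact coupling between a simplified form of the Clifford circuit and a percolation model in which some passages through a vertex are forbidden. The coupling, given in Proposition 2.1, is valid for any arrangement of the gates.

### 1.1 Related work

The replica analysis of Clifford circuits by Li, Vasseur, Fisher and Ludwig [11] reduces to percolation only in a limit of infinite local dimension. On the other hand, Sierant, Schirò, Lewenstein and Turkeshi [16] found exponents compatible with percolation for qubits in two and three spatial dimensions.

The idea of simplifying a Clifford circuit before testing its connectivity appears in work of Buznach Ahituv, Chowdhury and Ruhman [4]. They used the ZX-calculus to give numerical evidence for a hidden percolation transition in a one-dimensional model. The local tree structure of all-to-all circuits was exploited in [14], and recursions for Pauli subgroups on Clifford trees were used by Ferté and Cao [6]. A local tree approximation does not suffice here, because cycles matter on the time scale $N^{1/5}$. Magni, Gerbino, Turkeshi and De Luca [12] solve an effective model for Clifford purification at weak measurement.

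On the probabilistic side, Lalley [9] identified the same scales for critical epidemics on a line of villages of size $N$. Our exploration is a spatial version of the half-edge explorations used for critical percolation on random regular graphs by Nachmias and Peres [13] and by De Ambroggio and Roberts [5]. As in [5], we combine it with a ballot-type estimate and a second moment argument. For qubits, our percolation model has the structure of the implication graph of a 2-SAT formula; see [3] for the critical window of random 2-SAT.

### 1.2 Open problems

We prove nothing when $\gamma_c-\gamma\gg N^{-2/5}$. There the lifetime is predicted in [14], for $q=\infty$, to be exponential in $N|\varepsilon|^{5/2}$. Inside the window, it remains to show that $\tau/N^{1/5}$ converges in distribution, and we do not expect the bound in Theorem 1.1(b) to be optimal. Finally, our coupling uses the uniform distribution on the Clifford group, so it does not cover the particular gate ensembles of [2, 15].

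### 1.3 Terminology and general notation

We draw time upwards and call the time coordinate the *level*. The *diagram* of the circuit on $[0,T]$ is a graph with three kinds of vertices:

- *terminals*, namely $N$ inputs at level $0$ and $N$ outputs at level $T$, each with one leg;
- *gates*, each with two lower and two upper legs;
- *caps*, each with one leg; a measurement produces two caps, one facing down and one facing up.

The edges, called *wires*, join legs along the worldlines of the qudits. Terminals are *open* unless we declare them *closed*, and a closed terminal is treated as a cap.

The letters $c,C$ denote positive constants that depend only on $q$ and $\lambda$ and may change from line to line. We write $x\asymp y$ if $cy\le x\le Cy$. Throughout, $N$ is sufficiently large.

### 1.4 The stabiliser formalism

We use the following standard facts; see [1, 8], or [12] for a summary. Let $V=\mathbb F_q^2$ with its symplectic form. The state at time $t$ is described, up to phases, by an isotropic subspace $W_t\subset V^N$, with $W_0=0$ and
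$$S(t)=N-\dim W_t.$$
A uniformly random gate acts on two coordinates as a uniform element of $\mathrm{Sp}_4(\mathbb F_q)$. A measurement replaces $W$ by $(W\cap Z^\perp)+Z$, where $Z$ is a fixed line in the coordinate of the measured qudit.

Both operations preserve inclusion of subspaces. Hence, if the part of the circuit in some time interval purifies the maximally mixed state, then $S$ vanishes at the end of that interval. The same is clearly true for $q=\infty$.

### 1.5 Structure of the paper

Section 2 relates the entropy to a percolation model and describes how we explore that model. The upper bounds on $S$ and $\tau$ are proved in Section 3, and the lower bounds in Section 4.

## 2 The exploration process

Give each gate an independent random *transition graph* on its four legs, with the following law.

| Transition graph | Probability of each |
|---|---|
| the two perfect matchings between lower and upper legs | $1/(q^2+1)$ |
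| the three 4-cycles | $(q-1)/(q^2+1)$ |
| the complete graph | $(q-1)(q-2)/(q^2+1)$ |

For $q=\infty$ the transition graph is always complete.

If we enter a gate through a leg, its *exits* are the neighbours of that leg in the transition graph. An exit is *straight* if it preserves our direction of travel, and *reversing* otherwise. There is always at least one straight exit. The mean number of reversing exits is $\rho$, and the mean number $\sigma$ of straight exits satisfies
$$\sigma=\frac{2(q^2-q+1)}{q^2+1}\ge1,\qquad \sigma+\rho=1+\gamma_c.\tag{1}$$

A *walk* travels along wires and leaves each gate through an exit. A leg is *alive* if some walk leaving through it is infinite or reaches an open terminal. Otherwise it is *dead*.

The *core* $\mathcal K$ is the largest set of wires such that none ends at a cap, and every gate leg used by the set has a neighbour that is also used. A walk along a wire of $\mathcal K$ can be continued in $\mathcal K$ until it reaches an open terminal, or forever. Thus both ends of such a wire are alive.

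### 2.1 Relating the core to the entropy

**Proposition 2.1.** *Condition on the diagram on $[0,T]$.*

*(i) If all terminals are open, then $S(T)$ is stochastically dominated by the least number of wires whose removal from $\mathcal K$ separates the inputs from the outputs.*

*(ii) For any choice of closed terminals, $S(T)$ stochastically dominates the number of components of $\mathcal K$ that are paths from an input to an output.*

Here separation and components refer to $\mathcal K$ as an ordinary graph.

*Proof.* For $q=\infty$, every simple path between open terminals lies in $\mathcal K$, and both claims follow. Suppose that $q$ is prime.

*Step 1: the entropy as a rank.* Each gate or cap $v$ carries a Lagrangian subspace $U_v$ of the sum of one copy of $V$ for each leg. For a gate, this is the graph of its symplectic map, with the sign of the form reversed on the lower legs. For a cap, it is the line $Z$.

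A *solution* assigns a vector to each leg, so that the vectors at $v$ lie in $U_v$ and the two ends of each wire agree. Let $R$ be the space of values of solutions at the open terminals. Let $R_{\rm in}$ and $R_{\rm out}$ be its subspaces supported on the inputs and on the outputs, and let $\pi_{\rm in}$ and $\pi_{\rm out}$ be the coordinate projections. Define
$$\operatorname{rk}R=\dim R-\dim R_{\rm in}-\dim R_{\rm out}.$$
Then
$$\operatorname{rk}R=\dim\pi_{\rm out}R-\dim R_{\rm out}=\dim\pi_{\rm in}R-\dim R_{\rm in}.$$

Suppose that all terminals are open. As $T$ grows, both $R_{\rm out}$ and $\pi_{\rm out}R$ follow the rules of Section 1.4, starting from $0$ and $V^N$ respectively. These rules commute with taking orthogonal complements. Hence the two spaces are $W_T$ and $W_T^\perp$, and
$$\operatorname{rk}R=2S(T).$$

Closing an input can only shrink $\pi_{\rm out}R$ and enlarge $R_{\rm out}$, so it cannot increase the rank. By symmetry, neither can closing an output.

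On each wire incident to a gate, replace equality of the two ends by the action of an independent uniform element of $\mathrm{SL}_2(\mathbb F_q)$. These elements can be absorbed into the gates, so the law of $R$ is unchanged.

*Step 2: peeling.* Call a leg $h$ of $v$ *free* if $U_v$ contains a line $\ell$ supported on $h$. Isotropy then gives $U_v=\ell\oplus U'$, with $U'$ Lagrangian on the other legs. The leg of a cap is always free.

Given a free leg $h$, delete its wire and replace $U_v$ by $U'$. At the other end $h'$ of the wire, *feed in* the image $\ell'$ of $\ell$: impose the condition $x_{h'}\in\ell'$, and then forget that coordinate. By symplectic reduction, the result is again Lagrangian. If $h'$ belongs to an open terminal, we simply delete that terminal, which removes from $R$ a direct summand supported there. In every case the rank is unchanged.

Repeat this, choosing wires by a fixed rule, until no leg is free. Call the set of remaining wires $\mathcal K^*$.

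Suppose that $j$ wires separate the inputs from the outputs in $\mathcal K^*$. The solutions vanishing on them have codimension at most $2j$, and their boundary values lie in $R_{\rm in}\oplus R_{\rm out}$. So $\operatorname{rk}R\le2j$.

In the other direction, the rank is additive over components. A Lagrangian on two non-free legs is the graph of an invertible map, so each component that is a path from an input to an output has rank $2$.

It therefore suffices to show that $\mathcal K^*$ and $\mathcal K$ have the same law.

*Step 3: the law of the peeling.* Reveal the element on a wire only when that wire is deleted, and the map of a gate only when the gate first loses a wire. Every line fed into a gate is then uniform, independently of the gate and of the past.

Let $O$ be the set of remaining non-free legs of a gate. Initially $|O|=4$, and deleting a free leg does not change $O$. We claim that deleting $h\in O$ has the following effect, conditionally on the past.

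- If $|O|=4$, then for each of the two legs $h'$ on the side opposite to $h$, the set becomes $O\setminus\{h,h'\}$ with probability $1/(q^2+1)$. Otherwise it becomes $O\setminus\{h\}$.
- If $|O|=3$, the set becomes empty with probability $1/(q+1)$. Otherwise it becomes $O\setminus\{h\}$.
- If $|O|=2$, the set becomes empty.

For the first case, we may assume by symmetry that $h$ is the second lower leg of a gate $g$. Feeding in $\ell$ leaves the space
$$\{(x,g(x,y)):x\in V,\ y\in\ell\}.$$
The other lower leg is not free. An upper leg is free exactly when the uniform line $g(0\oplus\ell)$ is supported on it. This has probability $(q^2-1)/(q^4-1)$, and it cannot happen for both upper legs.

For the second case, number the legs $1,2,3$, with $h=1$. The projection of $U_v$ to leg $3$ is onto, since otherwise a line on that leg would lie in $U_v^\perp=U_v$. Its kernel is therefore spanned by one vector $(x_1,x_2,0)$, and $x_1,x_2\ne0$ because no leg is free. So leg $2$ becomes free for exactly one of the $q+1$ possible lines. In a Lagrangian on two legs, either both legs are free or neither is. This proves the second case, and the third is immediate.

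*Step 4: comparison with the transition graphs.* The core $\mathcal K$ is obtained by the same deletion procedure, if we call a gate leg free when it has no neighbour among the remaining legs. Given the history of this procedure, the transition graphs are independent, each conditioned on its own past responses.

When the first leg of a gate is deleted, another leg becomes free exactly when the transition graph is a matching. This gives the first rule above. If no leg becomes free, the three remaining legs form a path or a triangle. Each of them is the centre of a path with conditional probability
$$\frac{q-1}{3(q-1)+(q-1)(q-2)}=\frac1{q+1}.$$
Deleting the centre frees both other legs, and any other deletion frees neither. This gives the second rule, and the third is again immediate. The two deletion procedures therefore have the same law. ∎

### 2.2 Revealing the diagram

From now on we work only with the diagram and its transition graphs. Each terminal is open independently with probability $\theta\in(0,1]$, and we inspect its status only when we reach it.

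We reveal the diagram by following wires. The revealed part consists of the terminals, some other vertices and some segments of wire. The two caps of a measurement are revealed together. A *loose end* is an unattached leg of a revealed vertex, or a point at which we stopped following a wire. The terms alive and dead apply to loose ends as they do to legs. Let $k(s)$ be the number of revealed segments at level $s$, not counting the one being followed.

**Lemma 2.2.** *Given the revealed part, follow the wire from a loose end. At level $s$ it ends at a new gate at rate $1-k(s)/(N-1)$, and at a new cap at rate $\gamma$. On reaching the level of a loose end that faces it, it joins that end with probability $1/(N-k)$, where $k$ is evaluated just before that level.*

*Proof.* Forget the labels of the qudits, and order the outputs and the legs of each gate at random. The diagram then has density proportional to
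$$(2(N-1))^{-\#\text{gates}}\,\gamma^{\#\text{measurements}}$$
with respect to Lebesgue measure on the levels and counting measure on the wirings. Given the revealed part, its completions have density of the same form.

Every completion has $N-k(s)$ unrevealed wires at level $s$. It can therefore be generated by scanning the levels in either direction, with the following rules:

- each ordered pair of current wires meets at a gate at rate $1/(2(N-1))$;
- each current wire is measured at rate $\gamma$;
- each loose end facing the scan absorbs a uniformly chosen current wire, and each other loose end starts a wire.

Indeed, the normalising factors of this scan depend only on the revealed part. The lemma describes the fate of one wire in the scan. ∎

The same argument applies if we begin from a gate at a prescribed level, or from a uniformly chosen wire at a prescribed level.

We consider two regimes, and in both we put $n=\lceil N^{2/5}\rceil$.

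- **(W)** $|\varepsilon|\le\lambda N^{-2/5}$. Put $L=N^{1/5}$ and $\kappa_*=0$.
- **(P)** $N^{-2/5}\le\varepsilon\le\lambda$. Put $L=\varepsilon^{-1/2}$ and $\kappa_*=\kappa$, so that $\kappa\asymp1/L$.

We test whether a loose end $h$ is dead by a depth-first *search*. Apart from terminals, loose ends are either *active* or *passive*. The passive ones are:

1. legs of caps;
2. the two legs of the unused edge of a matching gate found by a search;
3. the leg opposite to the entry in a 4-cycle gate found by a search, once both exits have been completely explored.

A *step* of the search follows a wire in one direction. Along it we place *phantom* points at rate $k(s)/(N-1)$. The first step starts from $h$ and has generation $0$. The rules are as follows.

(a) At a new gate, reveal its transition graph. Start a step of the next generation from each exit in turn, exploring each exit completely before the next.

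(b) At a phantom, start one step of the next generation in the same direction.

(c) At a passive end of type 2, pass through the unused edge and continue the same step.

(d) At a cap or a passive end of type 3, backtrack.

(e) At an active end or an open terminal, stop and declare *success*.

We also stop and declare success on reaching generation $n$, on using $\lfloor N/20\rfloor$ steps, or, in regime (W), on reaching a level at distance $L$ from $h$. If the search finishes without success, it *fails*.

**If the search fails, then $h$ is dead.** Indeed, a passive end of type 3 has the same exits as the original entry of its gate, and these were completed earlier. By induction on the time of completion, every completely explored exit is dead, and so is $h$.

A failed search creates no active ends. A successful search creates at most $3n+1$, since only the ancestors of its last step are incomplete.

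### 2.3 Proof ideas

We compare both searches and paths with the following *branching walk*. A step travels in a fixed direction for an exponential length of rate $1+\gamma$. With probability $1/(1+\gamma)$ it ends at a *node*, where it has one child for each exit of an independent transition graph. Otherwise it has no children. The mean number of children is $\beta=(1+\gamma_c)/(1+\gamma)$, so the branching walk is critical at $\gamma_c$.

Consider a trajectory of total length $\zeta$ with $m$ nodes, of which $j$ are reversing. The expected number of lineages that follow it has density
$$\rho^j\sigma^{m-j}e^{-(1+\gamma)\zeta}\tag{2}$$
with respect to the positions of the nodes. By (1), this is $e^{-\varepsilon\zeta}$ times the law of a unit-speed motion with reversals at rate $\rho$ and straight nodes at rate $\sigma$.

Let $\nu_w$ be the measure (2) on trajectories that start upwards from $0$ and stop at level $w$ before returning to $0$. Let $\Phi(w)$ be its total mass, and let $\langle\cdot\rangle_w$ denote averages under $\nu_w/\Phi(w)$.

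In the diagram, a *crossing* of a strip of levels is a walk that starts upwards at the bottom, stays inside the strip until it reaches the top, and visits no gate twice. Its first and last wires are truncated at the boundary. We regard its gates as nodes.

At criticality, a strip of width $t$ has about $N/t$ crossings in expectation. An end at distance $t$ from the terminals is alive with probability $O(t^{-2})$, for $t\le N^{1/5}$. A crossing in the core needs two alive ends, which leads to the upper bound $N/t^5$. For the lower bound, we close all but a fraction of order $t^{-2}$ of the terminals. If the constant is small, most crossings with open ends then form entire components of the core.

**Notation summary**

1. $\mathcal K$ is the core, and $\theta$ is the probability that a terminal is open.
2. $k(s)$ is the number of revealed segments at level $s$.
3. $L$ is the time scale of the regime, and $n$ is the maximal generation of a search.
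4. $m$ and $\zeta$ are the number of nodes and the length of a trajectory.
5. $\Phi(w)$ is the weight of trajectories crossing a strip of width $w$.
6. We write $\varphi(d)=\min(d,L)^{-2}e^{-\kappa_*d}$ and $M=N/L^5$.

## 3 Proof of Theorems 1.1 and 1.2: upper bounds

We need three lemmas, whose proofs are postponed to Sections 3.1–3.3. The first is a ballot-type estimate.

**Lemma 3.1.** *There is $\delta_0>0$, depending only on $q$, such that the following hold.*

*(i) If $w\ge1/3$ and $|\varepsilon|w^2\le\delta_0$, then for all $a>0$,*
$$\Phi(w)\asymp1/w,\qquad\langle(m+\zeta)^4\rangle_w\le Cw^8,\qquad\langle\mathbf 1_{\{\zeta\le aw^2\}}\rangle_w\le Ca.$$

*(ii) In regime (P), if $w\ge1/\kappa$, then*
$$\Phi(w)\asymp L^{-1}e^{-\kappa w},\qquad\langle m^2\rangle_w\le Cw^2L^2.$$
*Moreover, the mean number of nodes in any unit interval of levels is at most $CL$.*

In regime (W), part (i) applies for $1/3\le w\le\delta L$, where $\delta=\min\{1,\sqrt{\delta_0/\lambda}\}$.

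**Lemma 3.2.** *Let $F\ge0$ be a function of trajectories that does not decrease when straight nodes are added. Then, summing over the crossings of a strip of width $w$,*
$$\mathbb E\sum_PF(P)\le N\int F\,d\nu_w.$$
*The same bound holds conditionally on a revealed crossing, for the sum over crossings disjoint from it.*

**Lemma 3.3.** *Start a search at distance at least $d$ from levels $0$ and $T$. Suppose that, on the levels it can reach, we have $k\le N/4$ and there are at most $r$ active ends. Conditionally on the past, it succeeds with probability at most*
$$C\min\{\varphi(d),\theta e^{-\kappa_*d}\}+\frac{CL(r+n)}N.$$
*It joins any specified active end with probability at most $CL/N$, and its expected number of steps is at most $Cn$.*

**Corollary 3.4.** *Suppose that we have revealed either a single gate, in which case we put $m=1$, or a crossing with $m$ gates. Fix $j\le3$ of its loose ends, all at distance at least $d$ from levels $0$ and $T$. The conditional probability that they are all alive is at most $Cv^j(1+m/n)^j$, where*
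$$v=\varphi(d)+(L/N)^{1/2}.$$

*Proof.* Put $u=v(1+m/n)$. If $m+1>N/20$, then $u\ge1$ and there is nothing to prove. Otherwise, search from the given ends in turn, skipping any that an earlier search has joined. Lemma 3.3 applies each time, with $r\le C(m+n)$.

If all the ends are alive, then every search we perform succeeds. Since $n(L/N)^{1/2}\le2$, each does so with conditional probability at most $Cu$. A search joins at most one of the other given ends, and does so with probability at most $CL/N\le Cu^2$. Summing over the possible patterns of joined ends gives the bound $Cu^j$. ∎

We now apply these results with $\theta=1$ and $T=2d+w$. Let $B$ be the number of gates in the strip $[d,d+w]$ that have at least three legs in the core. Let $\mathcal Y$ be the set of crossings of this strip that lie in the core.

Take a simple path in $\mathcal K$ from an input to an output. Consider its portion between the last visit to level $d$ before it first reaches $d+w$, and that first visit to $d+w$. If a gate has exactly two legs in the core, they are neighbours in its transition graph. Hence this portion either visits a gate counted by $B$ or belongs to $\mathcal Y$. Proposition 2.1(i) gives
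$$\mathbb E S(T)\le4\,\mathbb E B+\mathbb E|\mathcal Y|.\tag{3}$$
Gates occur at total rate $N/2$. So Corollary 3.4 and Lemma 3.2 show that, for every function $f\ge0$,
$$\mathbb E B\le CNwv^3,\qquad \mathbb E\sum_{P\in\mathcal Y}f(\zeta(P))\le CN\Phi(w)v^2\big\langle f(\zeta)(1+m/n)^2\big\rangle_w.\tag{4}$$

These first moments alone do not force purification inside the window. For that we add a few extra measurements.

**Proposition 3.5.** *In regime (W), $\mathbb P(S(3L)=0)\ge c$.*

*Proof.* First use the measurement rate $\gamma-L^{-2}$, which lies in regime (W) with $\lambda+1$ in place of $\lambda$. Take $d=L$ and $w=\alpha L$, where $\alpha\le1$ is a small constant. Then $v=2L^{-2}$. By (4), Lemma 3.1(i) and the Cauchy–Schwarz inequality,
$$\mathbb E B\le C\alpha,\qquad\mathbb E|\mathcal Y|\le C/\alpha,\qquad\mathbb E\,\#\{P\in\mathcal Y:\zeta(P)\le aw^2\}\le C\sqrt a/\alpha.$$
Choose $\alpha$ small, and then $a$ small. By Markov's inequality, with probability at least $1/4$ we have $B=0$, $|\mathcal Y|\le4C/\alpha$, and $\zeta(P)>a\alpha^2L^2$ for every $P\in\mathcal Y$.

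Now add independent measurements at rate $L^{-2}$, restoring the rate $\gamma$. On the event above, each member of $\mathcal Y$ receives one with probability at least $1-e^{-a\alpha^2}$. By the Harris inequality, they all do so with probability at least $c$.

The new core is contained in the old one and avoids the newly measured wires. It therefore contains no path from an input to an output. Since $2d+w\le3L$, Proposition 2.1(i) completes the proof. ∎

*Proof of the upper bounds in Theorem 1.1(a), (c).* Disjoint time intervals are independent, so Proposition 3.5 and the last paragraph of Section 1.4 give
$$\mathbb P(\tau>t)\le(1-c)^{\lfloor t/(3L)\rfloor}.$$
This is the upper bound in (a).

For $1\le t\le\delta L$, take $d=w=t/3$. Then $v\le Ct^{-2}$, and (3) and (4) yield
$$\mathbb E S(t)\le CNt\cdot t^{-6}+CNt^{-1}\cdot t^{-4}\le CNt^{-5}.$$
For $t>\delta L$, independence gives
$$\mathbb E S(t)\le(1-c)^{\lfloor(t-\delta L)/(3L)\rfloor}\,\mathbb E S(\delta L)\le Ce^{-ct/L}.$$
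After decreasing $c$, this is at most $C(L/t)^5e^{-ct/L}$, as required. ∎

*Proof of the upper bound in Theorem 1.2.* Here $M=N\varepsilon^{5/2}\to\infty$. Fix $A\ge1$, and take $d=(\log M)/(2\kappa)$ and $w=A/\kappa$. Then $v\le CL^{-2}M^{-1/2}$. By (3), (4) and Lemma 3.1(ii),
$$\mathbb P(\kappa\tau>\log M+A)\le CAM^{-1/2}+CA^2e^{-A}.$$
Let $N\to\infty$ and then $A\to\infty$. ∎

It remains to prove Lemmas 3.1–3.3.

### 3.1 Estimates for the branching walk: proof of Lemma 3.1

We first compute $\Phi$. Let $f_+(s)$ and $f_-(s)$ be the weights of reaching $w$ before $0$, starting upwards or downwards from level $s$. For $\varepsilon\ge0$, the description following (2) gives
$$f_+'=(\rho+\varepsilon)f_+-\rho f_-,\qquad f_-'=\rho f_+-(\rho+\varepsilon)f_-,$$
with $f_+(w)=1$ and $f_-(0)=0$. The square of the coefficient matrix is $\kappa^2I$, where $\kappa^2=\varepsilon(2\rho+\varepsilon)$. Hence
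$$\Phi(w)=\Big(\cosh\kappa w+(\rho+\varepsilon)\frac{\sinh\kappa w}{\kappa}\Big)^{-1}.\tag{5}$$
At $\varepsilon=0$ this equals $1/(1+\rho w)$.

As a function of $\varepsilon$, $\Phi(w)$ is the Laplace transform of a positive measure, so it converges up to its first real singularity. Thus (5) also holds when $w\ge1/3$ and $\varepsilon w^2$ is negative and sufficiently close to zero.

**Lemma 3.6.** *In either regime, the branching walk started from one step has the following properties.*

*(i) It reaches generation $n$ with probability at most $CLn/N$. Its expected number of steps up to generation $n$ is at most $Cn$.*

*(ii) The expected number of steps up to generation $n$ that meet a given unit interval of levels is at most $CL$.*

*(iii) The expected number of lineages that first reach a given level at distance $d$, up to generation $n$, is at most $Ce^{-\kappa_*d}$.*

*(iv) It reaches distance $d$ with probability at most $C\varphi(d)$.*

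*In regime (P), parts (ii) and (iii) hold without restricting the generation.*

*Proof.* In both regimes $\beta^j\le C$ for $j\le n$, which gives the second claim in (i). In regime (P) we also have $\beta\le1-c/L^2$.

Let $p_j$ be the probability of reaching generation $j$. A step has at least two children with probability at least $c$, so $p_{j+1}\le\beta p_j-cp_j^2$. Taking reciprocals and iterating gives
$$p_j\le C/j\qquad(1\le j\le n).\tag{6}$$
This proves (i) in regime (W). In regime (P), since $n^{5/2}\ge N$,
$$p_n\le\beta^{\lfloor n/2\rfloor}p_{\lceil n/2\rceil}\le\frac Cne^{-cn/L^2}\le\frac{CL}{n^{3/2}}\le\frac{CLn}N.$$

Expected sums over generation $j$ equal $\beta^j$ times expectations for a single walk. That walk has independent exponential step lengths, and reverses with probability $\rho/(\sigma+\rho)$ after each step. Given its directions, at least half of its first $j$ steps point the same way. Its position after these steps therefore has density at most $C/\sqrt j$. So the expectation in (ii) is at most $C\sum_j\beta^j(j+1)^{-1/2}\le CL$.

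In regime (W), part (iii) follows from $\beta^j\le C$. In regime (P), if the first step points towards the target, the expectation is
$$\lim_{s\to\infty}\Phi(s+d)/\Phi(s)=e^{-\kappa d}.$$
If it points away, a lineage must first return to its starting level, and such returns have total weight at most $1$.

Finally, let $\psi(d)$ be the probability in (iv). Suppose that $d\le L$, and put $j=\lceil ad^2\rceil$ with $a\le1$. The position of the single walk, plus a suitable constant times its direction, is a martingale. By Doob's inequality, it reaches distance $d/2$ within $j$ steps with probability at most $Cj/d^2$. Together with (6), this gives
$$\psi(d)\le\frac Cj+\frac{Cj}{d^2}\psi(d/2).$$
Choose $a$ so small that $Cj/d^2\le1/8$ for all large $d$. For such $d$,
$$d^2\psi(d)\le C+\tfrac12(d/2)^2\psi(d/2).$$
Hence $\psi(d)\le Cd^{-2}$ for all $d\le L$. For $d>L$, use $\psi(d)\le\psi(L)$ in regime (W), and $\psi(d)\le2e^{-\kappa(d-L)}\psi(L)$ in regime (P). ∎

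*Proof of Lemma 3.1.* The estimates for $\Phi$ follow from (5). Multiplying (2) by $e^{h(m+\zeta)}$ gives a density of the same form, in which $\rho$ and $\varepsilon$ have changed by $O(h)$.

In case (i), take $h=c/w^2$. In case (ii), take $h=c/(wL)$, which changes $\kappa$ by $O(hL)$. For small $c$, formula (5) shows in both cases that
$$\langle e^{h(m+\zeta)}\rangle_w\le C.$$
The moment bounds follow.

For the last claim in (i), we may assume that $a\le1$ and $\delta_0\le1/2$. Multiplying (2) by $e^{-\zeta/(aw^2)}$ increases $\varepsilon$ by $1/(aw^2)$. The new value $\kappa'$ of $\kappa$ satisfies $(\kappa'w)^2\ge\rho/a$. Hence
$$\langle\mathbf 1_{\{\zeta\le aw^2\}}\rangle_w\le e\,\langle e^{-\zeta/(aw^2)}\rangle_w\le\frac{C\kappa'w}{\sinh\kappa'w}\le Ca.$$

For the last claim in (ii), count the nodes in $[s,s']$, where $s'=\min(s+1,w)$. Split the trajectory at its first visit to $s$ and at such a node. The first part has weight $\Phi(s)$. The second has total weight at most $CL$, by Lemma 3.6(ii). The third must pass upwards through $s'$, so it has weight at most $\Phi(w)/\Phi(s')$. Since (5) gives $\Phi(s)\le C\Phi(s')$, the claim follows. ∎

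### 3.2 Counting crossings: proof of Lemma 3.2

Follow a uniformly chosen wire upwards from the bottom of the strip. At each new gate, choose an exit uniformly and multiply a running weight by the number of exits. Discard the route if it meets a cap or a loose end inside the strip, or returns to the bottom.

After multiplication by $N$, this weighted route computes expected sums over crossings. It also shows that, inside such a sum, we may treat the crossing as revealed and continue to apply Lemma 2.2.

By that lemma, the expected number of crossings has density
$$\Pi\,\exp\Big(\int\frac{k}{N-1}\Big)\prod_{i=1}^m\Big(1-\frac{k_i}{N-1}\Big)\tag{7}$$
relative to $N\nu_w$. Here the integral is along the trajectory, $k$ counts the previously revealed segments at the current level, and $k_i$ is its value at the $i$th gate. The factor $\Pi\le1$ is the product of the probabilities of avoiding the loose ends that the route passes.

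Drop $\Pi$, and expand the exponential as a sum over finite sets of additional straight nodes, each of weight $k/(N-1)$. Adding these nodes does not change $k$ and cannot decrease $F$. In the resulting measure, a reversing node has weight at most $\rho$, and a straight node has weight
$$\sigma\Big(1-\frac k{N-1}\Big)+\frac k{N-1}\le\sigma.$$
This proves the bound. The argument is unchanged if another crossing has already been revealed. ∎

### 3.3 The probability that a search succeeds: proof of Lemma 3.3

By Lemma 2.2, each step meets new caps at rate $\gamma$, and meets new gates or phantoms at total rate $1$. Attach an independent transition graph to each phantom. It has a straight exit, which we regard as the one followed by the search. Passing through the unused edge of a matching does not change the direction of a step.

Complete all interrupted steps and unexplored exits using independent randomness. By lack of memory, this embeds the search in a branching walk. Lemma 3.6(i) then bounds its expected number of steps. We consider each cause of success in turn.

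*Stopping rules.* Reaching generation $n$ has probability at most $CLn/N$. Using $\lfloor N/20\rfloor$ steps has probability at most $Cn/N\le CLn/N$. In regime (W), reaching distance $L$ has probability at most $CL^{-2}\le CLn/N$.

*Open terminals.* Reaching any terminal has probability at most $C\varphi(d)$, by Lemma 3.6(iv). Each terminal reached is open with conditional probability $\theta$. So Lemma 3.6(iii) also gives the bound $C\theta e^{-\kappa_*d}$.

*Active ends present initially.* Each step increases $k$ by at most one at any level, so $k\le N/2$ throughout the search. A step arriving at the level of a loose end therefore joins it with conditional probability at most $2/N$. By Lemma 3.6(ii), a specified end is joined with probability at most $CL/N$. Together these ends contribute at most $CLr/N$.

*Active ends created by the search.* A new gate creates three loose ends, and these can be active only while its descendants are being explored. Apply the preceding argument to the at most three branching walks started from its exits. One of these ends is joined while active with conditional probability at most $CL/N$. The expected number of new gates is at most $Cn$, so the total contribution is at most $CLn/N$.

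Adding these bounds proves the lemma. ∎

## 4 Proof of Theorems 1.1 and 1.2: lower bounds

Call a crossing of $[0,T]$ *clean* if both its terminals are open and the $2m$ unused legs of its gates are all dead. Its wires lie in the core, and the wires at its unused legs do not. So a clean crossing is an entire component of $\mathcal K$, and distinct clean crossings are disjoint.

Fix $\zeta_0\in(0,\infty]$, let $X$ be the number of clean crossings of length at most $\zeta_0$, and put
$$\mu=\theta^2N\,\nu_T(\zeta\le\zeta_0).$$
Lemma 3.2 gives $\mathbb EX\le\mu$ and $\mathbb E[X(X-1)]\le\mu^2$. By Proposition 2.1(ii) and the Cauchy–Schwarz inequality,
$$\mathbb E S(T)\ge\mathbb EX,\qquad\mathbb P(\tau>T)\ge\frac{(\mathbb EX)^2}{\mu+\mu^2}.\tag{8}$$

The next two propositions are proved in Sections 4.1 and 4.2.

**Proposition 4.1.** *In either regime, take $\zeta_0=\infty$ and suppose that $\Phi(T)<\infty$. Then $\mathbb EX\ge(1-\Delta)\mu$, where*
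$$\Delta=C\Big\langle\theta\sum_{i=1}^me^{-\kappa_*d_i}+\frac{L(m+1)(m+n)}N\Big\rangle_T$$
*and $d_i$ is the distance from the level of the $i$th node to $\{0,T\}$.*

**Proposition 4.2.** *In regime (W), $\mathbb P(\tau>AL)\ge e^{-CA}$ for every integer $A\ge1$.*

Proposition 4.1 and (8) imply that
$$\mathbb P(\tau\le T)\le2\Delta+1/\mu.\tag{9}$$

*Proof of the remaining parts of Theorem 1.1.* The lower bound in (a) follows from Proposition 4.2 by rounding $A$ up.

For $1\le T\le\delta L$, take $\theta=\eta/T^2$ with $0<\eta\le1$. Lemma 3.1(i) gives
$$\mu\asymp\frac{\eta^2N}{T^5},\qquad\Delta\le C\Big(\eta+\frac{T^2}{L^2}\Big).$$
Taking $T=L/A$ and $\eta=A^{-5/3}$ in (9) proves (b) for $A\ge1/\delta$. For smaller $A$ it holds after increasing $C$.

Next choose small constants $\eta$ and $\delta_1\le\delta$ so that $\Delta\le1/2$ whenever $T\le\delta_1L$. Then $\mathbb E S(T)\ge cN/T^5$ for $1\le T\le\delta_1L$. For $T>\delta_1L$ we have $N/T^5\le\delta_1^{-5}$, while Proposition 4.2 gives
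$$\mathbb E S(T)\ge\mathbb P(\tau>T)\ge e^{-C\lceil T/L\rceil}.$$
This proves the lower bound in (c). ∎

*Proof of the lower bound in Theorem 1.2.* Fix a large $A$, and take
$$T=\frac{\log M-A}{\kappa},\qquad\theta=\frac{e^{-A/3}}{L^2}.$$
By Lemma 3.1(ii), we have $\mu\asymp e^{A/3}$ and $\langle m^2\rangle_T\le CL^4\log^2M$. Summing the last bound of that lemma over unit intervals gives
$$\Big\langle\sum_{i=1}^me^{-\kappa d_i}\Big\rangle_T\le CL\sum_{j\ge0}e^{-\kappa j}\le CL^2.$$
Since $n\asymp L^2M^{2/5}$, it follows that
$$\Delta\le Ce^{-A/3}+CM^{-3/5}\log^2M.$$
Hence (9) yields
$$\limsup_{N\to\infty}\mathbb P(\kappa\tau\le\log M-A)\le Ce^{-A/3}.$$
Together with the upper bound, this proves the theorem. ∎

### 4.1 Most crossings with open ends are clean: proof of Proposition 4.1

We first bound the density (7) from below. The nodes of a trajectory divide it into $m+1$ segments. Let $D$ be the largest number of these closed segments that meet one level, so that $D\le m+1$.

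Suppose that $D\le N/4$. Each $k_i$ is at most $D$. Each gate has two unused legs, whose level is reached at most $D$ times, and each time they are avoided with probability at least $1-3/N$. The exponential in (7) is at least $1$. Therefore, for every $F\ge0$, the crossings of $[0,T]$ satisfy
$$\mathbb E\sum_PF(P)\ge N\int F\,e^{-CmD/N}\,\mathbf 1_{\{D\le N/4\}}\,d\nu_T.\tag{10}$$
Moreover,
$$e^{-CmD/N}\mathbf 1_{\{D\le N/4\}}\ge1-C(m+1)^2/N.$$

Now condition on a crossing with $D\le N/4$. Its terminals are both open with probability $\theta^2$. Apply Lemma 3.3 separately to each unused leg, with $r\le2m$. By a union bound, the conditional probability that some unused leg is alive is at most
$$C\theta\sum_{i=1}^me^{-\kappa_*d_i}+\frac{CLm(m+n)}N.$$
Take $F$ in (10) to be the conditional probability that the crossing is clean. The proposition follows from the inequality $(1-x)_+(1-y)_+\ge1-x-y$, valid for $x,y\ge0$. ∎

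### 4.2 Unusually long survival: proof of Proposition 4.2

Take $T=AL$ and $\theta=L^{-2}$, so that $\theta^2N=L$. Cut a trajectory at its first visits to the levels $L,2L,\dots,(A-1)L$, and number the pieces $0,\dots,A-1$. Call the trajectory *regular* if, for each $i$, piece $i$ stays above level $(i-1)L$ and satisfies $m+\zeta\le bL^2$. Here $b$ is a large constant. We apply (8) with $\zeta_0=bAL^2$.

*The weight of regular trajectories.* Suppose first that $\varepsilon=0$. Before we restrict $m+\zeta$, piece $0$ has weight $\Phi(L)\asymp1/L$, and each later piece has weight $\Phi(2L)/\Phi(L)\ge1/2$. Apply Lemma 3.1(i) with $w=L$ and $w=2L$. By Markov's inequality, for large $b$ the restriction retains at least half of each weight.

For general $\varepsilon$ in regime (W), the factor $e^{-\varepsilon\zeta}$ lies between $e^{-\lambda bA}$ and $e^{\lambda bA}$ whenever $\zeta\le\zeta_0$. Hence
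$$\nu_T(\text{regular})\ge L^{-1}e^{-CA},\qquad\mu\le e^{CA}.\tag{11}$$

At most three pieces of a regular trajectory meet any level. Thus $D\le CL^2$ and $m\le CAL^2$, and the correction factor in (10) is at least $e^{-CA}$. The expected number of regular crossings with both terminals open is therefore at least $e^{-CA}$.

*The probability of being clean.* Condition on such a crossing, and treat its pieces in order. In stage $i$, search in turn from the at most $2bL^2$ unused legs of piece $i$. Abandon the procedure if a search succeeds, or if at the end of a search the stage has used more than $N/100$ steps in total.

We check the hypotheses of Lemma 3.3 at the start of each search. All earlier searches have failed, so the only active ends are unused legs of the crossing. At most $CL^2$ of these lie within distance $L$ of the starting point. The searches of stage $i$ stay between levels $(i-2)L$ and $(i+2)L$, so at most five stages affect any level. Consequently
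$$k\le CL^2+5N/100\le N/4.$$

By Lemma 3.3, each search succeeds with conditional probability at most $C\theta+CL(L^2+n)/N\le C/L^2$. The expected number of steps in a stage is at most $CL^2n$, so the step limit is exceeded with probability at most $CL^2n/N\le C/L$. Given the earlier stages, each stage is therefore completed with probability at least
$$(1-C/L^2)^{2bL^2}-C/L\ge c.$$

If all $A$ stages are completed, every unused leg is dead and the crossing is clean. It follows that $\mathbb EX\ge e^{-CA}$. Substituting this and (11) into (8) proves the proposition. ∎
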